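# Reputational Bargaining and Technology Adoption: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the model of Pei and Vairo, a seller privately decides whether to adopt a cost-saving technology and then bargains with a buyer. Either player may be obstinate. Their main theorem says that under-adoption can arise only when the technology saves enough, and identifies when it does arise. We give a short, self-contained proof based on payoff guarantees, including existence of equilibrium. One clause of the theorem, that delay vanishes whenever the saving is small, is false as stated. We prove it outside an explicit interval of adoption costs and give a counterexample for every cost in that interval. All other claims are proved at full strength.

## 1 Introduction

Consider a seller who can pay to lower his production cost without his customer finding out. Whether he does so depends on how much of the saving he keeps when they bargain. Pei and Vairo (arXiv:2201.01827, henceforth PV) study this question when both parties can build reputations for never changing their offers. Their main result, Theorem 2 in their paper, shows that the answer depends on the size of the saving.

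PV first characterize limiting strategies under an exogenous cost distribution. They then compute the delay after each equilibrium offer and treat four parameter regions separately. The argument uses ten lemmas, a characterization taken from Abreu, Pearce and Stacchetti (2015, or APS), and existence results in an online appendix.

We work with payoffs instead of strategies. One inequality, (A.5) below, bounds the high-cost seller's payoff in terms of the low-cost seller's. When we compare what each player can guarantee with the available surplus, the bounds meet. This gives the private return to adoption, and the lower bound on delay then takes one line. Existence follows from a fixed point with two numbers for each offer of the buyer. The only outside result we use is the Fan–Glicksberg fixed point theorem.

We do not prove PV's statement in its entirety, because one clause is false. They claim that a small saving implies negligible delay at every adoption cost. Our Theorem 1 proves this outside an interval of costs, together with everything else in their theorem. Our Theorem 2 refutes it at every cost in the interval.

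Section 2 sets up the model, Section 3 states the results, and Section 4 concludes. Appendices A–C prove Theorem 1. Appendix D is needed only for the counterexample.

**Bargaining & Reputations:** The war-of-attrition argument in Lemma 1 is the standard one of Hendricks, Weiss and Wilson (1988) and Abreu and Gul (2000). Its two-phase form appears in APS, and Fanning (2023) studies a related model with private values. Payoff guarantees from imitating an obstinate type go back to Myerson (1991), Kambe (1999) and Abreu and Gul (2000). The fixed point uses the price-adjustment device of Arrow and Debreu (1954).

**Hold-Up Problem:** Grossman and Hart (1986) study observable investment and Gul (2001) studies unobservable investment. The model and the conclusions of Theorem 1, apart from the correction, are PV's. We also borrow two of their ideas: the high-cost seller demands the whole surplus after an offer below his cost, and he can secure a payoff by demanding slightly less and waiting. Both are proved here from scratch.

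## 2 The Baseline Model

A buyer (she) values an object at $1$. A seller (he) privately chooses whether to pay $c>0$ to reduce his production cost from $\theta_2$ to $\theta_1$, where $0<\theta_1<\theta_2<1$. We write $\pi$ for the probability that he adopts, and call a rational seller with cost $\theta_i$ *type $i$*.

The buyer then offers $b\in[0,1]$. The seller accepts or demands $s\in(b,1]$. A demand starts a war of attrition in continuous time. Trade takes place at the opponent's price when one player concedes, and at $(b+s)/2$ if both concede together. Trade at time $\tau$ and price $p$ gives the buyer $e^{-r\tau}(1-p)$ and gives type $i$ $e^{-r\tau}(p-\theta_i)$, before adoption costs. Here $r>0$.

Each player is independently *committed* with probability $\varepsilon\in(0,1)$. A committed player insists on a fixed price and accepts only that price or a better one. These prices have full-support distributions $\mu_b$ and $\mu_s$ on compact countable sets $\mathbf P_b,\mathbf P_s\subset[0,1]$, where
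$$1\in\mathbf P_s,\qquad \sup(\mathbf P_s\setminus\{1\})=1 .$$
Let $\nu$ be the largest distance from a point of $[0,1]$ to either of the two sets. *Equilibrium* means perfect Bayesian equilibrium. The *expected delay* is $1-\mathbb E[e^{-r\tau}]$.

We use the customary convention that the seller may concede an instant after time $0$, having seen that the buyer did not concede at time $0$. It only serves to give him a best reply after his own deviations.

## 3 Analysis & Results

Let
$$\Delta=\theta_2-\theta_1,\qquad p_{\theta_i}=\frac{1+\theta_i}{2},\qquad k_i=\frac{1-\theta_i}{2},\qquad m=\min\{k_1,\Delta\},$$
$$\pi^*=\min\Big\{1,\frac{k_2}{m}\Big\},\qquad \underline c=\Delta\Big(1-\frac{m}{1-\theta_1}\Big),\qquad \hat c=\frac{\Delta k_1}{k_1+\Delta}.$$
The cutoff $\pi^*$ is PV's. It is below $1$ exactly when $\Delta>k_2$, which is their condition (3.5). Note that $\Delta/2\le\underline c<\Delta$.

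### 3.1 Adoption and Delay

**Theorem 1.** *An equilibrium always exists. Fix $\theta_1,\theta_2,r,c$ and $\eta>0$. There is $\bar\nu>0$ such that, for all commitment sets and distributions with $\nu<\bar\nu$, there is $\bar\varepsilon>0$ for which the following hold whenever $\varepsilon<\bar\varepsilon$.*

1. *Suppose $\Delta\le k_2$. In every equilibrium, $\pi<\eta$ if $c>\Delta$, and $\pi>1-\eta$ if $c<\Delta$. If $c\notin[\hat c,\Delta)$, the expected delay is below $\eta$ in every equilibrium.*
2. *Suppose $\Delta>k_2$ and $c\in(\underline c,\Delta)$. Some equilibrium has $|\pi-\pi^*|<\eta$ and expected delay at least $\frac12(1-\pi^*)(1-c/\Delta)>0$.*
3. *Suppose $p_{\theta_1}<\theta_2$ and $c\in(\Delta/2,\Delta)$. Every equilibrium has the two properties in part 2.*

*In parts 2 and 3, the thresholds can be chosen uniformly over $c$ in any compact subinterval.*

This is PV's Theorem 2, except that they omit the condition $c\notin[\hat c,\Delta)$.

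The idea of the proof is as follows. The buyer can guarantee $k_2$ by offering $p_{\theta_2}$, and $\pi m$ by offering $\theta_1+m$. The seller's guarantees leave her at most $\pi m$ after an offer below $\theta_2$. If $\pi$ stays away from $1$, they leave her at most $k_2$ after a higher offer. So the guarantees are tight.

The return to adoption is then $\underline c$ after a low offer and $\Delta$ after a high one. For $c$ between these numbers, the buyer must make both kinds of offers, which forces $\pi=\pi^*$. Finally, a seller who is willing not to adopt must trade with an expected discount factor of at most $c/\Delta$. Otherwise he would gain by adopting and bargaining in the same way.

### 3.2 Delay under Almost Full Adoption

**Theorem 2.** *Suppose $\Delta\le k_2$ and $c\in[\hat c,\Delta)$. For every $\eta>0$ there are commitment sets with $\nu<\eta$ such that, for any full-support $\mu_b,\mu_s$ and all small $\varepsilon$, some equilibrium has expected delay at least*
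$$\frac{\Delta-c}{\Delta-\hat c}\cdot\frac{\Delta}{2(1-\theta_1)}-\eta .$$

For example, take $\theta_1=0.1$, $\theta_2=0.3$ and $c=0.17$. In the equilibrium we construct, almost every seller adopts, and the buyer mixes almost evenly between offers near $0.55$ and $0.65$. The higher offer is accepted and gives her $0.35$. After the lower one, half of the adopters accept. The other half join the rare non-adopters in demanding about $0.75$, and a war of attrition follows. This also gives her $0.35$. The limiting expected delay exceeds $0.05$.

The gap in PV's argument is in their Lemma 9, and it carries over to their Lemma 10. They use continuity of payoffs in $\pi$, for each fixed $\varepsilon$, to conclude that the buyer secures $k_1$ when $\pi\to1$ and $\varepsilon\to0$ together. This continuity is not uniform in $\varepsilon$. In the example she receives only $k_2$.

## 4 Concluding Remarks

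PV's conclusions about adoption hold as stated, and so does their conclusion that under-adoption comes with delay. The converse fails: significant delay can coexist with almost efficient adoption. When the saving is small, Theorems 1 and 2 determine exactly the adoption costs at which this can happen.

## A Lemmas: The War of Attrition

Let $\pi_1=(1-\varepsilon)\pi$ and $\pi_2=(1-\varepsilon)(1-\pi)$. Fix an offer $b$ and a continuation equilibrium. We use the following notation.

- $z$ is the posterior probability that the buyer is committed.
- $W$ is the rational buyer's payoff.
- $U_i$ is type $i$'s payoff before adoption costs, and $q=U_1+\theta_1\in[b,1]$.
- $X_i$ is type $i$'s expected discount factor at the time of trade.

Each type can imitate the other, so
$$\Delta X_2\le U_1-U_2\le\Delta X_1\le\Delta. \tag{A.1}$$
The buyer earns at most $W_0=\varepsilon\sum_s\mu_s(s)(1-s)\le\varepsilon$ from committed sellers. From rational sellers she earns at most the surplus that they do not keep. Hence
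$$(1-z)(W-W_0)\le\sum_i\pi_i\big[(1-\theta_i)X_i-U_i\big]\le1-q. \tag{A.2}$$

Call type $i$ *flexible* if $\theta_i<b$. The seller *rejects* if he makes a demand and does not concede at time $0$. A flexible type who does not reject is paid $b$, since he would rather wait an instant than tie with the buyer. Throughout, we ignore sets of offers and demands that have probability zero.

**Lemma 1.** *Let $b<s<1$. Suppose either that $s\in\mathbf P_s$, or that $z>0$, $b\notin\{\theta_1,\theta_2\}$ and the seller rejects with positive probability given $s$. After time $0$ there are two consecutive phases of finite lengths $(s-b)t_1/r$ and $(s-b)t_2/r$, where $t_i=0$ unless type $i$ is flexible. In phase $i$:*

- *the buyer concedes at rate $r(b-\theta_i)/(s-b)$;*
- *the seller concedes at rate $r(1-s)/(s-b)$;*
- *among the sellers only type $i$ concedes, and every time in the phase is optimal for him.*

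*By the end of phase 2 the rational buyer has conceded. If $z>0$, so has every flexible type.*

*Proof.* Let $F(t)$ and $G(t)$ be the probabilities that the buyer and the seller have not conceded by time $t$. Let $T$ be the supremum of the times at which $F(t)>F(\infty)$ and $G(t)>0$, or $0$ if there are none. We use three observations.

(a) An inflexible type does not concede while the buyer may still concede, since never conceding is strictly better.

(b) Nobody concedes at, or shortly before, a time $t>0$ at which the opponent concedes with positive probability. Waiting until just after $t$ is strictly better.

(c) On an interval in which the opponent is present but does not concede, the buyer and the flexible types strictly prefer earlier times.

Suppose one player does not concede on some $(t,t')\subset(0,T)$. By (a) and (c), neither does the other. Take $t'$ maximal with this property. It is finite because $F(t)>F(\infty)$. If one player conceded at $t'$ with positive probability, then by (b) the other would not, which contradicts (a) or (c). So $F$, $G$ and all payoffs are continuous at $t'$, and $t'<T$. By (a) and (c), nobody concedes slightly after $t'$ either, contradicting maximality. Thus $F$ and $G$ are strictly decreasing on $(0,T)$. By (b) they are continuous on $[0,T]$.

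Every $t\in(0,T)$ is therefore optimal for the buyer and for some flexible type. Type 1's payoff from conceding at $t$ exceeds type 2's by $\Delta$ times the expected discount factor at trade. This difference is strictly decreasing in $t$, so type 1's optimal times precede type 2's. That gives the two phases, and the indifference conditions give the rates.

Both $F$ and $G$ decay exponentially on $(0,T)$, and the commitment types keep at least one of them away from zero. So $T<\infty$ and $G(T)>0$, whence $F(T)=F(\infty)$. If $z>0$, flexible types have nothing to wait for after $T$ and have conceded by then.

In either case of the lemma, some sellers never concede, so $G(\infty)>0$. For large $t$ we have $(1-s)G(t)>(1-b)(G(t)-G(\infty))$, so the rational buyer does not wait forever. Hence $F(T)=z$. ∎

Let $f$ and $y$ be the values of $F$ at the start and at the end of phase 1. Let $v_i(s)$ be type $i$'s payoff from demanding $s$ and conceding at the end of phase 1, or just after time $0$ if that phase is empty. Let $\chi$ be the expected discount factor at trade under this strategy. Lemma 1 gives
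$$\begin{gathered} y=ze^{(b-\theta_2)t_2},\qquad f=ye^{(b-\theta_1)t_1},\qquad v_1(s)=s-\theta_1-(s-b)f,\\ v_i(s)=(s-\theta_i)\chi-d,\qquad\text{where } d=(s-b)fe^{-(s-\theta_1)t_1}\le y . \end{gathered}\tag{A.3}$$
Moreover $U_i\ge v_i(s)$, with equality if $t_i>0$, because type $i$ then demands $s$ and is indifferent throughout his phase.

For $s\in\mathbf P_s$, committed sellers survive both phases, so $\varepsilon\mu_s(s)e^{(1-s)(t_1+t_2)}\le1$. Therefore
$$q\ge s-(s-b)f,\qquad f\le z\,(\varepsilon\mu_s(s))^{-\frac{(b-\theta_1)^+}{1-s}},\qquad y\le z\,(\varepsilon\mu_s(s))^{-\frac{(b-\theta_2)^+}{1-s}}. \tag{A.4}$$

Define
$$\varphi(s)=(s-\theta_2)\min\Big\{1,\frac{U_1}{s-\theta_1}\Big\},$$
which is strictly increasing on $[\theta_2,1]$ when $U_1>0$. The key inequality is that, for $s>\theta_2$,
$$\varphi(s)-d\ \le\ v_2(s)\ \le\ \varphi(s)-\Delta d. \tag{A.5}$$
To prove it, eliminate $\chi$ from (A.3) to get $v_2=[(s-\theta_2)v_1-\Delta d]/(s-\theta_1)$. The upper bound follows from $v_1\le\min\{U_1,s-\theta_1\}$. If $t_1>0$, the lower bound follows from $v_1=U_1$. If $t_1=0$, it follows from $v_2=s-\theta_2-d$.

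**Lemma 2.** *Let $z>0$, $b>\theta_1$ and $b\ne\theta_2$, and let $\theta$ be the largest cost below $b$. Flexible types reject only with demands in $\mathbf P_s\setminus\{1\}$. The probability $N_i(s)$ that the seller is a flexible type $i$ and rejects with demand $s$ is*
$$N_2(s)=\varepsilon\mu_s(s)\big(e^{(1-s)t_2}-1\big),\qquad N_1(s)=\varepsilon\mu_s(s)\,e^{(1-s)t_2}\big(e^{(1-s)t_1}-1\big). \tag{A.6}$$
*Consequently, for every $\bar s\le1$,*
$$\sum_{s\ge\bar s}\big(N_1(s)+N_2(s)\big)\le\varepsilon z^{-(1-\bar s)/(b-\theta)}. \tag{A.7}$$

*Proof.* If $z=1$, flexible types do not reject and $t_1=t_2=0$. So let $z<1$.

After the demand $1$, the buyer gains nothing by conceding. She therefore does not concede while the seller still might. Since $z>0$, flexible types concede in finite time. They are thus paid $b$, and so they concede at time $0$.

Next, if $b<\theta_2$, then type 2 demands $1$. For any $s$ covered by Lemma 1 we have $t_2=0$, so $f=\max\{z,(s-q)/(s-b)\}$. Hence $f$, the end time $T$, and $v_1(s)=\min\{U_1,\,s-\theta_1-(s-b)z\}$ are all nondecreasing in $s$. Type 2 never concedes, so he earns
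$$\frac{s-\theta_2}{s-\theta_1}\Big[v_1(s)-ze^{-rT}(b-\theta_1)\Big]. \tag{A.8}$$
The bracket is positive and nondecreasing in $s$. Acceptance and every demand $s<1$ are therefore strictly worse than a demand in $\mathbf P_s\setminus\{1\}$ close enough to $1$.

It follows that after any demand $s<1$, only committed sellers remain at the end of phase 2. Running the seller's concession rate backward gives (A.6), and shows that nobody rejects with a demand outside $\mathbf P_s$. Finally, (A.3) gives $(b-\theta)(t_1+t_2)\le\log(1/z)$, which yields (A.7). ∎

## B Existence of Equilibrium

Let $\Gamma=\mathbb E[U_1-U_2]$ be the return to adoption, where the expectation is over the buyer's offer.

**Proposition 1.** *For every $\bar\pi\in(0,1]$, the game in which $\pi$ is restricted to $[0,\bar\pi]$ has an equilibrium.*

We use the theorem of Fan (1952) and Glicksberg (1952): a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

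**Step 1: Offers that need no fixed point.** After $b\le\theta_1$ or $b\notin\mathbf P_b$, let both types demand $1$ and never concede. Let the rational buyer concede immediately to any demand, at every history. These are best replies. They give $U_1-U_2=(1-z)\Delta$ and $W\le W_0$, with $W=W_0$ at $b=0$. It therefore suffices to let the rational buyer mix over
$$B=\{0\}\cup\big(\mathbf P_b\cap(\theta_1,1]\big).$$

After $b\in B\setminus\{0\}$ and $s\notin\mathbf P_s$, let the buyer always believe that she faces type 1, who is about to concede, and let her never concede. Flexible types then concede immediately and the others never do. Such demands are unprofitable.

**Step 2: Two numbers for each remaining offer.** Fix $b\in B\setminus\{0\}$, a posterior $z\in[\varepsilon\mu_b(b),1]$, and a pair $(p,x)\in[b,1]\times[0,1]$. After a demand $s\in\mathbf P_s\cap(b,1]$, let the buyer survive time $0$ with probability
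$$f=\max\Big\{z,\frac{s-p}{s-b}\Big\}$$
and then concede at the rates in Lemma 1. By (A.3), $\chi$ falls strictly from $1$ as $t_1$ grows. End phase 1 when her survival probability reaches $z$ or, if $b>\theta_2$, when $\chi$ reaches $x$, whichever comes first. End phase 2 when her survival probability reaches $z$.

Against this schedule, $v_i(s)$ is the best payoff that a flexible type $i$ can get from $s$. His incentives are as follows.

- Type 1 gets at most $p-\theta_1$. He attains this at every $s$ with $t_1>0$, and by accepting if $p=b$.
- If $b>\theta_2$, type 2 gets $v_1-\Delta\chi\le p-\theta_1-\Delta x$. He attains this bound at every $s$ with $t_2>0$, and by accepting if $(p,x)=(b,1)$.
- If $b\le\theta_2$, demanding $1$ and never conceding is optimal for type 2, by the monotonicity of (A.8).

Define $N_i(s)$ by (A.6) and let $D_i=\sum_sN_i(s)$. If $b\le\theta_2$, set $D_2=\pi_2$ instead and assign type 2 to the demand $1$. Let each flexible type $i$ concede in phase $i$ at the seller's rate in Lemma 1. The buyer's schedule is then optimal. This includes $s=1$, where no seller concedes and she is indifferent. If the remaining sellers accept, her payoff is
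$$W=1-b-\sum_{s>b}(s-b)\Pr(\text{the seller demands }s). \tag{B.1}$$

The numbers $t_1,t_2$ are bounded and continuous in $(z,p,x,s)$. So $D_1$, $D_2$ and (B.1) are continuous by dominated convergence. For a flexible type, $b-\theta_i\le v_i(s)\le s-\theta_i$, so $v_i$ extends continuously to $s=b$. Since $\mathbf P_s$ is compact, each type has a best reply, and his best payoff $U_i$ is continuous in $(z,p,x)$.

We claim that this is a continuation equilibrium whenever, taking $D_1$ and $D_2$ as given,
$$p\text{ maximizes }p\,(D_1+D_2-\pi_1-\pi_2)\quad\text{and}\quad x\text{ maximizes }x\,(\pi_2-D_2). \tag{B.2}$$
If $D_2>\pi_2$, then $x=0$, so $t_2=0$ everywhere and $D_2=0$, a contradiction. If $D_1+D_2>\pi_1+\pi_2$, then $p=1$, so $f=z$ and $D_1=0$, again a contradiction. Two cases remain.

- If $D_2=\pi_2$, then $D_1\le\pi_1$, and $p=b$ if the inequality is strict.
- If $D_2<\pi_2$, then $x=1$, so $D_1=0$ and $p=b$.

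In both cases the masses $N_i(s)$ are feasible, and any sellers left over are willing to accept. This proves the claim.

**Step 3: The fixed point.** Restrict the rational buyer's mixed offer $\sigma$ to a finite subset of $B$ containing $0$. Consider the compact convex product space of points $(\pi,\sigma,(p_b,x_b)_b)$, with $z(b)$ given by Bayes' rule. Map each point to the set of points in which, with coefficients evaluated at the original point:

- $\pi$ maximizes $\pi(\Gamma-c)$ on $[0,\bar\pi]$;
- $\sigma$ maximizes $\sum_b\sigma(b)W(b)$;
- each $(p_b,x_b)$ solves (B.2).

These objectives are linear with continuous coefficients, so a fixed point exists. If $B$ is finite, we are done.

Otherwise, let the finite subsets increase to $B$, and take a subsequence of fixed points that converges in every coordinate. Condition (B.2) passes to the limit, but $\sigma$ may lose some mass $\ell\ge0$.

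The lost mass sits on offers with $z\to0$. Indeed, the offers in $\mathbf P_b$ outside a finite set $B'$ that have $z>\delta$ carry total probability at most $\varepsilon\mu_b(\mathbf P_b\setminus B')/\delta$. Now (A.4) gives $q\ge s-z(\varepsilon\mu_s(s))^{-1/(1-s)}$ for every $s\in\mathbf P_s\setminus\{1\}$. So $q\to1$ as $z\to0$, uniformly over offers and fixed points. By (A.1) and (A.2), along such offers $U_1-U_2\to\Delta$ and $\limsup W\le W_0$.

Assign the mass $\ell$ to the offer $0$. There it contributes $(1-\varepsilon)\ell\Delta$ to $\Gamma$, exactly as it does in the limit of the fixed points. If $\ell>0$, the buyer's limiting payoff is at most $W_0$, so the offer $0$ is optimal. The result is an equilibrium. ∎

## C Proof of Theorem 1

Existence is Proposition 1 with $\bar\pi=1$.

Let $L=\log(1/\varepsilon)$, and call a commitment price *heavy* if its weight under $\mu_b$ or $\mu_s$, respectively, is at least $1/L$. Fix the commitment sets and distributions. For all small $\varepsilon$, every point of $[0,1]$ is within $2\nu$ of a heavy price of each player.

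If the theorem failed, it would therefore fail along a sequence of games and equilibria with this property and with $\nu,\varepsilon\to0$. Fix such a sequence, indexed by $n$. We pass to subsequences freely. Unless they carry the index $n$, the symbols $\pi,\Gamma,b,q,U_i,X_i$ now denote limits. Let $w$ be the limit of the rational buyer's equilibrium payoff.

Call an offer *typical* if it is optimal for the rational buyer and has $z\le\varepsilon L$. Since $\mathbb E[z]=\varepsilon$, the other offers have probability at most $\varepsilon+1/L\to0$. So a bounded quantity that has the same limit along all sequences of typical offers also has that limit in expectation.

For a sequence of typical offers $b^n\to b$, define
$$\gamma=\lim\frac{\log z}{\log\varepsilon}\in[1,\infty],\qquad s_i=1-\frac{(b-\theta_i)^+}{\gamma}.$$
If $b>\theta_2$ and $\gamma<\infty$, then (A.7) shows that, for small $\delta>0$ and large $n$,
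$$\sum_{s\ge s_2+\delta}N_2(s)\le\varepsilon^\delta. \tag{C.1}$$

**Lemma 3 (the seller's guarantees).** *Along any sequence of typical offers:*

*(i) $q\ge\max\{b,s_1\}$;*

*(ii) if $s_2>b$, then $U_2\ge\varphi(s_2)$;*

*(iii) if $b>\theta_2$ and $\pi<1$, then $q\ge s_2$.*

*Proof.* Take heavy demands converging to $s\in(b,1)$. By (A.4), $f\to0$ if $s<s_1$, which gives (i). Likewise $d\le y\to0$ if $s<s_2$, which gives (ii) by (A.5).

For (iii), part (i) suffices if $s_2\le b$ or $\gamma=\infty$. So let $b<s_2<1$. By (ii), $U_2>\varphi(b)=b-\theta_2$, so type 2 always rejects when $n$ is large.

Fix $\delta_0\in(0,1-s_2)$. By (A.6), the demands below $s_2+\delta_0$ with $t_1\ge K$ carry a mass of type 2 of at most $e^{-(1-s_2-\delta_0)K}$. Choose $K$ so that this is below $(1-\pi)/2$. Together with (C.1), this shows that type 2 uses a sequence of demands with $t_1<K$ and with limit $s\le s_2$. By (ii) and (A.5),
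$$\varphi(s_2)\le U_2\le\varphi(s)-\Delta\lim d .$$
Hence $s=s_2$ and $d\to0$. Since $t_1<K$, (A.3) gives $f\to0$, and (A.4) gives $q\ge s_2$. ∎

**Lemma 4 (two kinds of offers).** *We have $w\ge\max\{k_2,\pi m\}$. Along any sequence of typical offers:*

*(i) if $b\le\theta_2$, then $\pi\ge k_2/m$ and $U_1-U_2=\underline c$;*

*(ii) if $b>\theta_2$ and $\pi<1$, then $\pi\le k_2/m$ and $U_1-U_2=\Delta$. Moreover, $X_i=1$ for each type with positive limiting probability.*

*Proof.* Let the buyer make heavy offers increasing to a limit $b>\theta_1$, and let $\theta$ be the largest cost strictly below $b$. Then $z\ge\varepsilon/L$. By (A.7), for each $\delta>0$, flexible types reject with demands above $1+\theta-b+\delta$ with vanishing probability. By conceding just after time $0$, she thus earns at least $\min\{1-b,b-\theta\}$ per flexible seller in the limit. The choices $b=p_{\theta_2}$ and $b=\theta_1+m$ give $k_2$ and $\pi m$.

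(i) Here $s_2=1$, so Lemma 3(ii) gives $U_2\ge U_1(1-\theta_2)/(1-\theta_1)$. With (A.1) and $U_2\le(1-\theta_2)X_2$,
$$\Delta X_2\le U_1-U_2\le\frac{\Delta U_2}{1-\theta_2}\le\Delta X_2 .$$
All three are equalities, so type 2 keeps the whole surplus from his trade. By (A.2) and Lemma 3(i),
$$\max\{k_2,\pi m\}\le w\le\pi(1-q)\le\pi\min\{1-b,(b-\theta_1)^+\}\le\pi m .$$
Hence $\pi m\ge k_2$ and $q=1-m$. It follows that $U_1-U_2=\Delta U_1/(1-\theta_1)=\underline c$.

(ii) By (A.2) and Lemma 3(i) and (iii),
$$\max\{k_2,\pi m\}\le w\le1-q\le\min\{1-b,b-\theta_2\}\le k_2 .$$
So $\pi m\le k_2$, and (A.2) holds with equality in the limit. This requires $X_i=1$ and $U_i=q-\theta_i$ for each type with positive limiting probability, which includes type 2. ∎

### Parts 2 and 3

In part 2, take equilibria of the game restricted to $[0,\bar\pi]$, for a fixed $\bar\pi\in(\pi^*,1)$. The lemmas apply to them, since they concern only the bargaining stage. In part 3, take arbitrary equilibria and set $\bar\pi=1$. There $m=k_1$ and $\underline c=\Delta/2$. In both parts $\pi^*=k_2/m<1$ and $\underline c<c<\Delta$.

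If $\pi<\pi^*$, then every sequence of typical offers falls under Lemma 4(ii). So $\Gamma=\Delta>c$, which forces $\pi^n=\bar\pi$ for large $n$, a contradiction.

If $\pi>\pi^*$, then every sequence of typical offers has $b\le\theta_2$. For $\pi<1$ this follows from Lemma 4(ii). The case $\pi=1$ arises only in part 3, where $1-b\ge w\ge k_1>1-\theta_2$. So $\Gamma=\underline c<c$, which forces $\pi^n=0$ for large $n$, again a contradiction.

Thus $\pi=\pi^*$. For large $n$ the restriction is slack and $\Gamma^n=c$, so we have an equilibrium of the original game. By (A.1), $\mathbb E[X_2^n]\le c/\Delta$. The expected delay is therefore at least
$$(1-\varepsilon)(1-\pi^n)(1-c/\Delta).$$
The argument is unchanged if $c$ varies with $n$ and converges to a point of $(\underline c,\Delta)$, which gives the uniformity claim.

### Part 1

Now $m=\Delta\le k_2$. If $\pi<1$, every sequence of typical offers falls under Lemma 4(ii), so $\Gamma=\Delta$ and the expected delay vanishes. This settles three cases.

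- If $c>\Delta$, then $\pi^n=0$ by (A.1), and delay vanishes.
- If $c<\Delta$, then $\pi<1$ would force $\pi^n=1$ for large $n$. Hence $\pi=1$.
- If $c=\Delta$, delay vanishes when $\pi<1$. When $\pi=1$, (A.1) gives $\Delta\le\Gamma^n\le\Delta\mathbb E[X_1^n]$, so it vanishes again.

It remains to show that delay vanishes when $c<\hat c$. We know that $\pi=1$. By Lemma 3(i), $U_1\ge k_1$ along typical offers. So it suffices to prove $w\ge k_1$, for then (A.2) gives $k_1\le(1-\theta_1)X_1-k_1$, that is, $X_1=1$.

**Step 1: $\pi_2^n\le\varepsilon^\delta$ for some $\delta\in(0,1)$, along a subsequence.** This is clear if $\pi^n=1$ infinitely often. Otherwise $\Gamma\le c$, so some sequence of typical offers has $U_1-U_2\le c<\hat c$.

Since $\Delta<k_1$, we have $\hat c<\underline c$, so $b>\theta_2$ by Lemma 4(i). Also $\gamma<\infty$, since otherwise $q=1$ and $w=0$. Lemma 3(i) gives $s_2-\theta_1\le s_1+\Delta-\theta_1\le U_1+\Delta$. Therefore
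$$U_1-\varphi(s_2)\ge\frac{\Delta U_1}{s_2-\theta_1}\ge\frac{\Delta U_1}{U_1+\Delta}\ge\hat c>U_1-U_2 .$$
So $U_2>\varphi(s_2+\delta)$ for some small $\delta>0$. Also $U_2>U_1-\Delta\ge b-\theta_2$. By (A.5), for large $n$ type 2 always rejects, with a demand of at least $s_2+\delta$. Now apply (C.1).

**Step 2: $w\ge k_1$.** Let the buyer make heavy offers converging to some $b\in(p_{\theta_1},1)$. Note that $b>\theta_2$. It suffices to show that the probability of rejection vanishes, since then $w\ge1-b$ for every such $b$.

Suppose it does not. By (A.6), there are demands $s^n\to s$ with
$$(1-s^n)(t_1+t_2)\ge L-O(1),$$
while (A.3) gives
$$(b^n-\theta_1)t_1+(b^n-\theta_2)t_2\le\log(1/z)\le L+\log L .$$
Since $1-s\le1-b<b-\theta_1$, these two inequalities force $t_2>0$ for large $n$. So $U_2\le\varphi(s)$ by (A.5). They also give $1-s\ge b-\theta_2>0$.

Take heavy demands converging to $s'=s+\delta(1-s)/2$, and mark their variables with a prime. By (A.5), $y'\ge d'\ge\varphi(s')-\varphi(s)-o(1)$, which is bounded away from zero. Hence
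$$t_2'=\frac{\log(y'/z)}{b^n-\theta_2}\ge t_1+t_2-O(1)\ge\frac{L}{1-s^n}-O(1).$$
By (A.6), the mass of committed and type 2 sellers making this demand is at least
$$\frac{\varepsilon}{L}\,e^{(1-\delta/2-o(1))L}=\varepsilon^{\delta/2+o(1)} .$$
By Step 1 it is at most $\varepsilon+\varepsilon^\delta$, a contradiction. ∎

## D Proof of Theorem 2

Let $\rho=(\Delta-c)/(\Delta-\hat c)\in(0,1]$. We choose a small $\kappa>0$, then a much smaller $\xi>0$, and finally send $\varepsilon\to0$. Constants in $O(\kappa)$ depend only on $\theta_1,\theta_2,c$. Set
$$s^*=p_{\theta_1}+\Delta,\qquad b^\circ=p_{\theta_1}-\kappa+\xi .$$
Since $\Delta<k_1$, we have $\theta_2<b^\circ<s^*<1$.

Let $\mathbf P_s$ consist of the points $s^*+j\kappa$, $j\in\mathbb Z$, that lie in $[0,1]\setminus[p_{\theta_1}-\kappa,p_{\theta_1}+\kappa]$, together with $1$ and the points $1-\kappa/j$, $j\ge1$. Its gaps have length at most $4\kappa$, and
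$$1-s<b^\circ-\theta_1\ \text{ for all }s\in\mathbf P_s\text{ above }b^\circ,\qquad 1-s^*=b^\circ-\theta_2+\kappa-\xi. \tag{D.1}$$

Before choosing $\xi$, fix a finite set $P\subset[0,1]$ such that:

- every point of $[0,1]$ is within $7\kappa$ of $P$;
- $P$ meets $(p_{\theta_2},p_{\theta_2}+\kappa)$ and misses $(\theta_2-6\kappa,\theta_2]$;
- $1+\theta_2-b\notin\mathbf P_s$ for all $b\in P$.

Choose $\xi$ with $b^\circ\notin P$, and let $\mathbf P_b=P\cup\{b^\circ\}$. Then $\nu\le7\kappa$.

**Step 1: A modified fixed point.** Use the construction in Appendix B, with the following changes. After $b^\circ$, fix $p=b^\circ$ and restrict $x$ to $[x_-,x_+]$, where
$$x_-=\frac{b^\circ-\theta_1}{s^*-\theta_1},\qquad x_+=\frac{b^\circ-\theta_1}{s^*-\kappa-\theta_1}.$$
On this interval, $\Delta x=\hat c+O(\kappa)$ and $\Delta x<\hat c$. Define $\pi$ by $\pi_2=\min\{D_2(b^\circ),1-\varepsilon\}$.

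Let $\sigma^\circ\in[\rho/2,1]$ be the probability that the rational buyer offers $b^\circ$, and let $w$ be the maximum of $W$ over $B\setminus\{b^\circ\}$. Require that:

- $\sigma^\circ$ maximizes $\sigma^\circ(\Gamma-c)$;
- $x$ maximizes $x\,(W(b^\circ)-w)$, with $W(b^\circ)$ given by (B.1);
- conditional on not offering $b^\circ$, the buyer's mixed offer maximizes $W$ over $B\setminus\{b^\circ\}$;
- (B.2) holds after every other offer.

A fixed point exists as before, and it specifies a continuation equilibrium after every $b\ne b^\circ$. We show that for small $\varepsilon$ it is an equilibrium with the stated delay. It suffices to check this along convergent subsequences as $\varepsilon\to0$.

**Step 2: After $b^\circ$.** Here $z$ is of order $\varepsilon$ and $f=1$. As $t_1$ grows, $\chi$ falls toward $(b^\circ-\theta_1)/(s-\theta_1)$. If this limit is at least $x$, then $t_2=0$, and the mass at $s$ vanishes by (D.1). If it is bounded below $x$, then $t_1$ is bounded, and $N_2(s)$ is of order $\varepsilon^{1-(1-s)/(b^\circ-\theta_2)}$. We draw three conclusions.

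- The total mass at demands other than $s^*$ vanishes. For $s<s^*$ this is because $t_2=0$. For $s>s^*$ it follows from the bound in (A.7) and from (D.1).
- The mass $M$ at $s^*$ tends to $0$ if $x=x_-$, and to $\infty$ if $x=x_+$.
- $N_2(s^*+\kappa)$ is of order $\varepsilon^\alpha$, where $\alpha=\xi/(b^\circ-\theta_2)$. So $\pi_2$ is at least of this order, and $U_1-U_2=\Delta x$.

In particular,
$$W(b^\circ)=1-b^\circ-(s^*-b^\circ)M+o(1). \tag{D.2}$$

If $\sigma^\circ\to1$, then $\Gamma<\hat c\le c$ for small $\varepsilon$, which forces $\sigma^\circ=\rho/2$. So $\lim\sigma^\circ<1$, and some other offer has positive limiting probability.

**Step 3: The other offers.** By (A.7), an offer in $P\cap(p_{\theta_2},p_{\theta_2}+\kappa)$ is accepted with probability tending to $1$. Hence $\lim w\ge k_2-\kappa$.

Consider any $b\ne b^\circ$ with positive limiting probability. Then $W(b)=w$, which rules out $b\le\theta_1$. So $z$ is of order $\varepsilon$. If $b\le\theta_2$, then $b-\theta_1\le\Delta-6\kappa$. Pick $s\in\mathbf P_s$ with $1-s\in(\Delta-6\kappa,\Delta-2\kappa]$. By (A.4) and (A.2), $\lim W(b)\le\Delta-2\kappa<k_2-\kappa$, a contradiction. So $b>\theta_2$.

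Let $s$ be the largest point of $\mathbf P_s$ below $1+\theta_2-b$. By (A.7) and (A.4), there is $g>0$, depending only on $P$ and $\mathbf P_s$, with two properties. The mass of rational sellers who reject with a demand above $s$ is $O(\varepsilon^g)$. And if $s>b$, then $y=O(\varepsilon^g)$ at $s$.

Take $\xi$ so small that $\alpha<g(1-s)$ for each of the finitely many $b\in P$ above $\theta_2$. Then all but a vanishing fraction of type 2 either accepts or demands at most $s$. So $U_2\le\max\{b,s\}-\theta_2$.

If $s>b$, then (A.5) gives $U_2\ge\varphi(s)-o(1)$. This rules out acceptance and the finitely many lower demands for type 2. So $N_2(s)$ is at least of order $\varepsilon^\alpha$. By (A.6), $e^{(1-s)t_1}=O(\varepsilon^{-\alpha})$, so $f=O(\varepsilon^{g-\alpha/(1-s)})\to0$ and $\lim q\ge s$.

In all cases, $\lim q\ge\max\{b,s\}\ge p_{\theta_2}-4\kappa$. By (A.1) and (A.2),
$$U_1-U_2\to\Delta,\qquad \lim w\le k_2+4\kappa .$$

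**Step 4: Verification.** If $W(b^\circ)>w$, then $x=x_+$, and (D.2) tends to $-\infty$. If $W(b^\circ)<w$, then $x=x_-$, and (D.2) tends to $1-b^\circ>k_1>\lim w$. Both are contradictions, so $W(b^\circ)=w$ for small $\varepsilon$. By (D.2),
$$M=\frac{k_1-k_2}{\Delta}+O(\kappa)=\frac12+O(\kappa).$$
Hence $D_1(b^\circ)+D_2(b^\circ)<1-\varepsilon$. This gives $D_2(b^\circ)=\pi_2$ and $D_1(b^\circ)<\pi_1$. The remaining type 1 sellers are willing to accept because $p=b^\circ$. So play after $b^\circ$ is a continuation equilibrium, and the buyer's mixed offer is optimal.

Next, $\Gamma=\sigma^\circ\hat c+(1-\sigma^\circ)\Delta+O(\kappa)$. At $\sigma^\circ=\rho/2$ this exceeds $c$, which would force $\sigma^\circ=1$. So $\sigma^\circ$ is interior, $\Gamma=c$, and $\sigma^\circ=\rho+O(\kappa)$. The seller is indifferent about adoption, and we have an equilibrium.

After $(b^\circ,s^*)$, nobody concedes at time $0$, and the two concession rates sum to at most
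$$\lambda=\frac{r(1-s^*+b^\circ-\theta_1)}{s^*-b^\circ}.$$
The conditional expected delay is therefore at least
$$\frac{r}{r+\lambda}=\frac{s^*-b^\circ}{1-\theta_1}\ge\frac{\Delta}{1-\theta_1}.$$
This history has probability $\rho/2+O(\kappa)$. Taking $\kappa$ small proves the theorem. ∎
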